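\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\W}{\mathbb{W}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\dist}{\operatorname{dist}}

\title{Short proofs of exponential mixing and of the Freidlin--Wentzell large deviation principle for Markov cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Lu, Shi and Wang proved two abstract theorems on Markov cocycles over an ergodic flow: a generalized coupling criterion for exponential mixing, and a Freidlin--Wentzell large deviation principle (LDP) for the stationary measure. We give short, self-contained proofs of both under the original hypotheses.

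For mixing, we show that one fixed seminorm contracts between any two well separated visits of the environment to a set of positive measure. The rest of the theorem follows from a single inequality involving the time spent in that set. The argument also gives forward convergence at all real times, on a flow invariant set of full measure.

For the large deviation upper bound, we apply the trajectory LDP once and then use the pigeonhole principle.
\end{abstract}

\tableofcontents

\section{Introduction}

A stochastic equation whose coefficients are driven by a stationary environment generates a cocycle of Markov operators in place of a semigroup. The environment is a standard Borel probability space $(\Sigma,m)$ with a jointly Borel, measure preserving, ergodic flow $(\beta_t)_{t\in\mathbb R}$. The state space is a complete separable metric space $(E,\rho)$. A \emph{Markov cocycle} is a family of Feller transition kernels $P_t^\s$ on $E$, measurable in $\s$, such that
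\[
P^\s_{s+t}=P^\s_sP^{\beta_s\s}_t,\qquad s,t\ge0 .
\]
A \emph{stationary measure} is a measurable family $(\mu_\s)_{\s\in\Sigma}$ of probability measures such that, for each $t\ge 0$, the identity $\mu_\s P_t^\s=\mu_{\beta_t\s}$ holds for $m$-a.e.\ $\s$. Families that agree a.e.\ are identified.

The two main theorems of Liu, Lu, Shi and Wang \cite{LLSW} concern the stability of the stationary measure and its small noise asymptotics. This paper gives simpler proofs of both. No result of \cite{LLSW} is used.

\subsection{Unique ergodicity and exponential mixing}

For semigroups, exponential mixing without a minorization condition is provided by the weak Harris theorem of Hairer, Mattingly and Scheutzow \cite{HMS}. Butkovsky, Kulik and Scheutzow \cite{BKS} showed how to check its hypotheses with generalized couplings. In a random environment, Kifer \cite{Kifer} treated Doeblin conditions, Truquet \cite{Tru} treated random drift and minorization conditions, and Doukhan, Neumann and Truquet \cite{DNT} treated a class of time series models without small sets. The criterion of \cite{LLSW} carries that of \cite{BKS} over to cocycles. Informally, it reads as follows; the precise statement is Theorem~\ref{t.mix}.

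\begin{THM}\label{t.A}
A Markov cocycle that has a Lyapunov function and a generalized coupling which contracts on average over the environment has exactly one stationary measure. This measure attracts all transition probabilities at an exponential rate, in the pullback and in the forward sense.
\end{THM}

The proof in \cite{LLSW} follows the cocycle along a time grid whose step is chosen to be ergodic. It builds an environment dependent distance from two random affine recursions, and balances contracting blocks against expanding gaps. It then returns to continuous time and perfects the resulting family.

We need none of these steps. Our coupling estimates on a time interval involve only the environment seen forward from the left endpoint. Our Lyapunov estimate involves only the environment seen backward from the right endpoint. Both are therefore uniform once the two endpoints lie in a suitable set $G$ of positive measure, however long the interval is. One deterministic seminorm then contracts from each visit to $G$ to any sufficiently later visit, so there are no gaps to control. The outcome is Proposition~\ref{p.key}, which compares two solutions started at different times. Existence, stationarity, uniqueness and both rates follow from it directly.

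Several ingredients are borrowed. Sampling a chain at good times of the environment, so that its parameters become deterministic, is the device of \cite{DNT,Tru}. The weighted premetric and the passage from a generalized coupling to a true one in Lemma~\ref{l.local} come from \cite{BKS}, and appear for cocycles in \cite[Section 2.1]{LLSW}. The square root distance in Lemma~\ref{l.contract} is that of \cite{HMS}, and we use it on test functions in the manner of \cite{HM}. Our contribution is to combine them so that the random distances and the time grid disappear.

\subsection{The Freidlin--Wentzell large deviation principle}

Large deviations for invariant measures go back to Freidlin and Wentzell \cite{FW}. For SPDEs, the usual scheme is due to Sowers \cite{Sow}, and Martirosyan \cite{Mar} adapted it to general attractors. Its extension to cocycles in \cite{LLSW} is the following; the precise statement is Theorem~\ref{t.ldp}.

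\begin{THM}\label{t.B}
Suppose that a small noise equation satisfies a uniform trajectory LDP, that its quasipotential has compact level sets, and that tracking, an escaping energy bound and weak exponential tightness hold. Then, for almost every environment, the stationary measures satisfy the large deviation upper bound with the quasipotential as rate function. The lower bound also holds when the pullback attractor is a random point.
\end{THM}

The upper bound in \cite{LLSW} splits the probability into four terms, introduces two families of path sets, and restarts the process after each selected block. We instead approximate the stationary solution once by a controlled path of action at most $M$. On one of $n$ disjoint blocks this path spends at most $M/n$. It therefore comes close to the attractor, and tracking finishes the proof.

The use of many blocks is inherited from \cite{Sow,Mar,LLSW}. Bai, Feng and Zhao \cite{BFZ} also combine the trajectory LDP with a deterministic endpoint estimate. They treat autonomous equations with one attracting equilibrium, and assume a priori bounds and compactness for controlled paths. Here stationarity supplies the bounds that are needed. The lower bound was already short in \cite{Mar,LLSW}, and we include their argument for completeness.

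\subsection{Applications to SPDEs}

The results of \cite[Sections 4 and 5]{LLSW} on the Navier--Stokes and Sine--Gordon equations are obtained by checking the hypotheses of the two abstract theorems. We keep those hypotheses and do not repeat the verification. Remark~\ref{r.eps} shows that our exceptional set does not depend on the noise intensity, as these applications require.

\section{Ergodicity and exponential mixing}\label{s.mix}

Let $p:E\times E\to[0,\infty)$ be lower semicontinuous, vanish exactly on the diagonal, and satisfy $\rho\le p^{\varrho}$ for some $\varrho>0$. We write $d_{TV}(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$, and $\W$ for the Wasserstein distance of the metric $\rho\wedge1$.

We use two standard facts. First, $\W$ is a complete metric for weak convergence, and $\W(\mu,\nu)$ is the supremum of $|\int f\,d\mu-\int f\,d\nu|$ over all $f$ with $|f(x)-f(y)|\le\rho(x,y)\wedge1$; see \cite[Chapter 6]{Vil}. Second, by Birkhoff's theorem, for $h\in L^1(m)$ and a.e.\ $\s$,
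\begin{equation}\label{e.birk}
\frac1t\int_0^th(\beta_s\s)\,ds\longrightarrow\int_\Sigma h\,dm\qquad\text{as }t\to+\infty\text{ and as }t\to-\infty .
\end{equation}

The hypotheses below are those of \cite[Theorem 2.2]{LLSW}. After discarding an invariant Borel null set, we may suppose that the functions $K,b,b_2,b_3$ appearing in them are locally integrable along every orbit.

\begin{thm}\label{t.mix}
Let $U,V:E\to[0,\infty)$ be lower semicontinuous and $S:E\to[0,\infty]$ measurable. Let $\gamma,\zeta,\kappa,\varpi,b_1>0$, and let $K,b,b_2,b_3\in L^1(m)$ with $K,b_2,b_3\ge0$. Suppose that to all $\s\in\Sigma$ and $x,y\in E$ there correspond progressively measurable processes $X,Y$ such that the following hold for $t\ge0$.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item The functions $U$ and $p$ are bounded when their arguments range over a sublevel set of $V$, and
\[
P_t^\s V(x)+\gamma\int_0^tP_s^\s V(x)\,ds\le V(x)+\int_0^tK(\beta_s\s)\,ds .
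\]
\item $p(X_t,Y_t)\le p(x,y)\exp\big(-\zeta t+\kappa\int_0^tS(X_s)\,ds\big)$.
\item We have $\zeta>\frac\kappa\varpi\int b\,dm$ and
\[
U(X_t)+\varpi\int_0^tS(X_s)\,ds\le U(x)+\int_0^tb(\beta_s\s)\,ds+M_t ,
\]
for a continuous local martingale $M$ with $M_0=0$ and $d\langle M\rangle_t\le\big(b_1S(X_t)+b_2(\beta_t\s)\big)dt$.
\item The process $X$ is the Markov process with symbol $\s$ started at $x$. For each $\delta\in(0,1]$ there are $C_\delta>0$ and a non-increasing $\bar\eps_\delta:[0,\infty)\to(0,1)$, independent of $\s,x,y,t$, such that
\[
d_{TV}\big(\mathcal L(Y_t),P_t^\s(y,\cdot)\big)\le\min\big\{C_\delta\mathcal M_\delta^{1/2},\,1-\bar\eps_\delta(\mathcal M_\delta)\big\},
\]
where $\mathcal M_\delta:=\Eb\big[\big(\int_0^tb_3(\beta_s\s)p(X_s,Y_s)\,ds\big)^\delta\big]$.
\end{enumerate}
Then the cocycle has exactly one stationary measure $(\Gamma_\s)$. Moreover, there are $\lambda>0$, a flow invariant Borel set $\Sigma_0$ of full measure, and finite constants $C(\s)$ with the following property. For all $\s\in\Sigma_0$, $x\in E$ and $t\ge0$, we have $\Gamma_\s P_t^\s=\Gamma_{\beta_t\s}$, $\int V\,d\Gamma_\s<\infty$, and
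\begin{equation}\label{e.rate}
\W\big(\delta_xP_t^{\beta_{-t}\s},\Gamma_\s\big)+\W\big(\delta_xP_t^\s,\Gamma_{\beta_t\s}\big)\le C(\s)\big(1+V(x)\big)^{1/2}e^{-\lambda t}.
\end{equation}
\end{thm}

This contains \cite[Theorem 2.2]{LLSW}. There the forward estimate is stated along progressions $t=nT+r$, with an exceptional set depending on $r$, and the uniqueness proof covers families with finite $V$-moment.

\subsection{Local estimates on a typical set}

We begin by fixing a set of environments on which the hypotheses give deterministic bounds. Part (1) below restricts only the final environment, and part (2) only the initial one.

\begin{lem}\label{l.local}
There are a Borel set $G$ with $m(G)>0$ and constants $J,N\ge1$, $v,\omega>0$, $0<\alpha\le\varrho\wedge\frac12$ such that, with
\[
\theta(x,y):=N\big(p(x,y)e^{vU(x)}\big)^\alpha,\qquad d:=1\wedge\theta ,
\]
the following hold for all $x,y\in E$ and $t\ge0$.
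\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\beta_t\s\in G$, then $P_t^\s V(x)\le e^{-\gamma t}V(x)+J$.
\item If $\s\in G$, then $P_t^\s(x,\cdot)$ and $P_t^\s(y,\cdot)$ have a coupling $(X_t,Z)$ such that
\begin{equation}\label{e.coup}
\Eb\,d(X_t,Z)\le2Je^{-\omega t}\theta(x,y)+\min\big\{\tfrac12\theta(x,y),\,1-\bar\eps_{2\alpha}\big(\theta(x,y)^2\big)\big\}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
{\it Step 1: The set $G$.} For $v>\kappa/\varpi$ put $\nu:=(v\varpi-\kappa)/b_1>0$ and $a:=\zeta-vb-\nu b_2$. By (H3) we can fix $v$ so close to $\kappa/\varpi$ that $\bar a:=\int a\,dm>0$. Consider the three quantities
\[
\sup_{t\ge0}\exp\Big(\frac{\bar at}2-\int_0^ta(\beta_s\s)\,ds\Big),\qquad
\int_0^\infty e^{-\bar as/2}b_3(\beta_s\s)\,ds,\qquad
\int_{-\infty}^0e^{\gamma s}K(\beta_s\s)\,ds .
\]
They are finite a.e., the first by \eqref{e.birk} and the others by Fubini's theorem. Let $G$ be the set where all three are at most $J$, with $J\ge1$ so large that $m(G)>0$.

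{\it Step 2: Proof of (1).} Let $h(t):=P_t^\s V(x)$. Write (H1) for the symbol $\beta_s\s$ and integrate it against $P_s^\s(x,\cdot)$. This shows that $h(t)+\int_0^t\big(\gamma h(r)-K(\beta_r\s)\big)dr$ is non-increasing in $t$. The Stieltjes integral of $e^{\gamma t}$ against this function is therefore non-positive. Integration by parts turns this into
\begin{equation}\label{e.gron}
P_t^\s V(x)\le e^{-\gamma t}V(x)+\int_{-t}^0e^{\gamma s}K(\beta_s\beta_t\s)\,ds ,
\end{equation}
which gives (1).

{\it Step 3: Proof of (2).} Put $\Xi:=\sup_{t\ge0}(vM_t-\nu\langle M\rangle_t)\ge0$ and $\alpha:=\min\{\frac12,\varrho,\frac\nu{2v^2}\}$. The process $\exp\big(\frac{2\nu}{v^2}(vM_t-\nu\langle M\rangle_t)\big)$ is the stochastic exponential of $\frac{2\nu}vM$, hence a positive supermartingale. Its maximal inequality gives $\Pb(\Xi>r)\le e^{-4\alpha r}$, so that $\Eb e^{2\alpha\Xi}\le2$.

Combine (H2) with $v$ times (H3), and use
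\[
(v\varpi-\kappa)\int_0^tS(X_s)\,ds\ge\nu\langle M\rangle_t-\nu\int_0^tb_2(\beta_s\s)\,ds .
\]
For $\s\in G$ the result is
\[
p(X_t,Y_t)e^{vU(X_t)}\le p(x,y)e^{vU(x)}\exp\Big(\Xi-\int_0^ta(\beta_s\s)\,ds\Big)\le Jp(x,y)e^{vU(x)}e^{\Xi-\bar at/2}.
\]
Set $\omega:=\alpha\bar a/2$. Since $U\ge0$ and $\alpha\le\frac12$, it follows that
\[
\Eb\,\theta(X_t,Y_t)\le2Je^{-\omega t}\theta(x,y),\qquad \mathcal M_{2\alpha}\le2J^2N^{-2}\theta(x,y)^2 .
\]
Take $N:=4J(1+C_{2\alpha})$. Then (H4) bounds the total variation distance between $\mu:=\mathcal L(Y_t)$ and $\pi:=P_t^\s(y,\cdot)$ by the minimum in \eqref{e.coup}.

Given $(X_t,Y_t)$, let $Z=Y_t$ with probability $\frac{d(\mu\wedge\pi)}{d\mu}(Y_t)$. Otherwise draw $Z$ from the normalization of $\pi-\mu\wedge\pi$. Then $Z$ has law $\pi$, and $\Pb(Z\ne Y_t)\le d_{TV}(\mu,\pi)$. Finally $d(X_t,Z)\le\theta(X_t,Y_t)+\mathbf 1_{\{Z\ne Y_t\}}$, which proves \eqref{e.coup}.
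\end{proof}

\subsection{Global contraction between typical times}

For a constant $R\ge1$ to be chosen, define
\[
w(x,y):=R+V(x)+V(y),\qquad D(x,y):=\big(d(x,y)\,w(x,y)\big)^{1/2}.
\]
For a bounded Borel function $g$, let $[g]\in[0,\infty]$ be the least constant such that $|g(x)-g(y)|\le[g]D(x,y)$ for all $x,y$. This seminorm does not depend on the environment, and $D$ need not be symmetric.

\begin{lem}\label{l.contract}
One can choose $R\ge1$, $\ell>0$ and $q\in(0,1)$ so that
\[
[P_t^\s g]\le q\,[g]\qquad\text{whenever }\s\in G,\ \beta_t\s\in G\text{ and }t\ge\ell .
\]
\end{lem}

\begin{proof}
By (H1), $\theta$ is bounded by some $\Theta\ge1$ on $\{V(x)+V(y)\le8J\}$. Put
\[
\eta:=\tfrac14\wedge\tfrac12\bar\eps_{2\alpha}(\Theta^2),\qquad R:=2J/\eta,\qquad q:=(1-\eta^2)^{1/2},
\]
and take $\ell>0$ with $e^{-\gamma\ell}\le\frac12$ and $2J\Theta e^{-\omega\ell}\le\eta$.

Fix $x,y$, write $L:=V(x)+V(y)$, and let $\theta,d,w$ stand for their values at $(x,y)$. With the coupling of Lemma~\ref{l.local}, set $d':=\Eb\,d(X_t,Z)$ and $w':=\Eb\,w(X_t,Z)$. Part (1) of that lemma gives $w'\le R+2J+L/2$.

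{\it Case 1: $L\le8J$.} Here $\theta\le\Theta d$, so the first term of \eqref{e.coup} is at most $\eta d$. The second is at most $\min\{\theta/2,1-2\eta\}\le(1-2\eta)d$. Hence $d'\le(1-\eta)d$. Also $w'\le(1+\eta)w$, because $2J=\eta R$.

{\it Case 2: $L>8J$.} By \eqref{e.coup}, $d'\le1\wedge(\eta+\frac12)\theta\le d$. Since $L>4\eta R$ and $\eta\le\frac14$, we have $w\le L/(2\eta)$. Hence $w'\le w-L/4\le(1-\eta/2)w\le(1-\eta^2)w$.

In both cases $d'w'\le q^2dw$. By the Cauchy--Schwarz inequality,
\[
|P_t^\s g(x)-P_t^\s g(y)|\le[g]\,\Eb\,D(X_t,Z)\le[g]\,(d'w')^{1/2}\le q\,[g]\,D(x,y).\qedhere
\]
\end{proof}

\subsection{Pullback and forward stability}

For $\s\in\Sigma$ and real $s\le t$, write
\[
P_{s,t}:=P_{t-s}^{\beta_s\s},\qquad \tau_\s(s,t):=\int_s^t\mathbf 1_G(\beta_u\s)\,du .
\]
Thus $P_{r,s}P_{s,t}=P_{r,t}$, and $\tau_\s$ is the time spent in $G$. The next estimate holds for every $\s$, with deterministic constants.

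\begin{prop}\label{p.key}
There are $C_0,c>0$ such that, for all $\s\in\Sigma$, $x,y\in E$ and $s'\le s\le t$,
\begin{equation}\label{e.key}
\W\big(\delta_xP_{s,t},\delta_yP_{s',t}\big)\le C_0\big(1+V(x)+V(y)\big)^{1/2}e^{-c\,\tau_\s(s,t)} .
\end{equation}
\end{prop}

\begin{proof}
Take $c:=\ell^{-1}\log(1/q)$ and $C_0:=3Jq^{-1}(R+2J)^{1/2}$. Let $A:=\{u\in[s,t]:\beta_u\s\in G\}$. As $\W\le1\le C_0$, we may assume $\tau_\s(s,t)>0$. We have
\[
\tau_\s(s,t)=\int_0^\ell\#\big(A\cap(u+\ell\mathbb Z)\big)\,du .
\]
So $A$ contains points $t_0<\dots<t_n$, at least $\ell$ apart, with $n+1\ge\tau_\s(s,t)/\ell$.

Let $f$ satisfy $|f(x')-f(y')|\le\rho(x',y')\wedge1$ for all $x',y'$. Since $\alpha\le\varrho$, we have $\rho\wedge1\le p^\alpha\wedge1\le d$. By \eqref{e.coup} for the symbol $\beta_{t_n}\s\in G$,
\[
|P_{t_n,t}f(x')-P_{t_n,t}f(y')|\le1\wedge3J\theta(x',y')\le3JD(x',y').
\]
Applying Lemma~\ref{l.contract} $n$ times, we find that $g:=P_{t_0,t}f$ satisfies $[g]\le3Jq^n$. In particular $|g(x')-g(y')|\le3Jq^nw(x',y')^{1/2}$.

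Integrate this against $\delta_xP_{s,t_0}\otimes\delta_yP_{s',t_0}$. Since $\beta_{t_0}\s\in G$, Jensen's inequality and Lemma~\ref{l.local}(1) give
\[
|P_{s,t}f(x)-P_{s',t}f(y)|\le3Jq^n\big(R+2J+V(x)+V(y)\big)^{1/2}.
\]
As $q^{n+1}\le e^{-c\tau_\s(s,t)}$, taking the supremum over $f$ proves \eqref{e.key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.mix}]
Let $\Sigma_0$ be the set on which both limits in \eqref{e.birk} hold for $h=\mathbf 1_G$. It is Borel, invariant under every $\beta_t$, and of full measure.

{\it Step 1: Existence.} Let $\s\in\Sigma_0$, so that $\tau_\s(s,0)\to\infty$ as $s\to-\infty$. By \eqref{e.key}, $\delta_xP_{s,0}$ is Cauchy as $s\to-\infty$, and its limit $\Gamma_\s$ does not depend on $x$. As a limit of measurable maps, $\s\mapsto\Gamma_\s$ is measurable. Applying this to $\beta_t\s\in\Sigma_0$ gives
\begin{equation}\label{e.lim}
\delta_xP_{s,t}\longrightarrow\Gamma_{\beta_t\s}\quad\text{as }s\to-\infty,\qquad\text{for every }t\in\mathbb R .
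\end{equation}
For $t\ge0$, the Feller property lets us pass to the limit in $\delta_xP_{s,0}P_{0,t}=\delta_xP_{s,t}$. This yields $\Gamma_\s P_t^\s=\Gamma_{\beta_t\s}$.

By \eqref{e.gron} and lower semicontinuity, $\int V\,d\Gamma_\s\le\int_{-\infty}^0e^{\gamma s}K(\beta_s\s)\,ds$. The last integral is finite because the backward orbit of $\s$ meets $G$.

{\it Step 2: Stability.} Take $y=x$ in \eqref{e.key} and let $s'\to-\infty$. By \eqref{e.lim},
\[
\W\big(\delta_xP_{s,t},\Gamma_{\beta_t\s}\big)\le C_0\big(1+2V(x)\big)^{1/2}e^{-c\,\tau_\s(s,t)},\qquad s\le t .
\]
Use this on the intervals $[-t,0]$ and $[0,t]$. Both $\tau_\s(-t,0)/t$ and $\tau_\s(0,t)/t$ tend to $m(G)$, so \eqref{e.rate} holds for any fixed $0<\lambda<c\,m(G)$.

{\it Step 3: Uniqueness.} Let $(\mu_\s)$ be any stationary measure and put $h(\s):=\W(\mu_\s,\Gamma_\s)\le1$. For a.e.\ $\s$, by \eqref{e.rate} and bounded convergence,
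\[
h(\beta_n\s)\le\int_E\W\big(\delta_xP_n^\s,\Gamma_{\beta_n\s}\big)\,\mu_\s(dx)\longrightarrow0\qquad(n\in\mathbb N,\ n\to\infty).
\]
Hence $\int h\,dm=\int h\circ\beta_n\,dm\to0$, and $h=0$ a.e.
\end{proof}

\begin{rem}\label{r.eps}
The sets $G$ and $\Sigma_0$ do not depend on $C_\delta$ or $\bar\eps_\delta$. In the examples of \cite{LLSW}, the noise intensity $\eps\in(0,1]$ enters the data of (H1)--(H4) only as a factor $\eps^{-1}$ in $b_3$. This factor can be moved into $C_\delta$ and $\bar\eps_\delta$, so one set $\Sigma_0$ serves all $\eps$.
\end{rem}

\section{The Freidlin--Wentzell principle for stationary measures}

Let $H$ be a separable Hilbert space and $B_R$ its closed ball of radius $R$ about the origin. Consider the stochastic equation and the controlled equation
\begin{align}
du&=F(\beta_t\s,u)\,dt+\sqrt\eps\,Q(\beta_t\s)\,dW_t,\label{e.spde}\\
\partial_tu&=F(\beta_t\s,u)+Q(\beta_t\s)\varphi .\label{e.ctrl}
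\end{align}
Here $\eps\in(0,1]$, $W$ is a two-sided cylindrical Wiener process, $Q(\s)$ is Hilbert--Schmidt, and $\varphi\in L^2_{\rm loc}(\mathbb R;H)$. As in \cite[Section 3]{LLSW}, both equations are taken to be well posed in $H$. For \eqref{e.ctrl} this includes continuity in the initial datum, which is used for the lower bound both there and here.

Let $\Phi^\varphi_{s,t,\s}$ be the solution map of \eqref{e.ctrl} from time $s$ to time $t$, and omit $\varphi$ when it is zero. The \emph{action} $I^\s_{s,t}(u)$ of a path $u\in C([s,t];H)$ is the infimum of $\frac12\int_s^t\|\varphi\|^2$ over the controls for which $u$ solves \eqref{e.ctrl}, with $\inf\emptyset=\infty$. Restricting a control shows that the actions of a path on non-overlapping subintervals add up to at most its total action.

Given the pullback attractor $\Ac(\s)$ of the unperturbed equation, the \emph{quasipotential} is
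\[
E_{\Ac(\s)}(u_*):=\lim_{\eta\downarrow0}\,\inf\big\{I^\s_{s,0}(u):\ s<0,\ u(s)\in\Ac(\beta_s\s),\ \|u(0)-u_*\|<\eta\big\},
\]
and its level sets are $K_M(\s):=\{E_{\Ac(\s)}\le M\}$.

The following is \cite[Assumption 3.1]{LLSW}, with time shifted so that paths end at $0$. Conditions not marked ``a.e.''\ hold for all $\s$ in an invariant set of full measure. As in \cite{LLSW}, the functions of $\s$ that occur are understood to be measurable.

\begin{assumption}\label{a.ldp}\leavevmode
\begin{enumerate}[label=(A\arabic*)]
\item The sets $\Ac(\s)$ are compact and invariant under the unperturbed equation. For every $R$,
\[
\Delta_{R,T}(\s):=\sup_{u_0\in B_R}\dist\big(\Phi_{-T,0,\s}u_0,\Ac(\s)\big)\longrightarrow0\qquad\text{as }T\to\infty .
\]
\item Equation \eqref{e.spde} has a unique stationary measure $(\mu_\s^\eps)$, and its solutions carry $\mu^\eps_{\beta_s\s}$ at time $s$ to $\mu^\eps_{\beta_t\s}$ at every time $t\ge s$.

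The uniform trajectory LDP holds in the following sense. Fix $\s$, $s<t$ and $R,M,\delta,\delta'>0$. Let $u^\eps$ solve \eqref{e.spde} on $[s,t]$ with $u^\eps(s)=u_0$, and let $\mathcal K$ be the set of paths $\xi$ with $\xi(s)=u_0$ and $I^\s_{s,t}(\xi)\le M$. For all small $\eps$, uniformly in $u_0\in B_R$ and $\xi\in\mathcal K$,
\[
\Pb\big(\|u^\eps-\xi\|_\infty<\delta\big)\ge e^{-(I^\s_{s,t}(\xi)+\delta')/\eps},\qquad
\Pb\big(\dist_\infty(u^\eps,\mathcal K)\ge\delta\big)\le e^{-(M-\delta')/\eps}.
\]
\item For a.e.\ $\s$, all the sets $K_M(\s)$ are compact.
\item (Tracking.) For all $\delta,\delta',M>0$ there is $\eta:\Sigma\to(0,\delta)$ such that, for a.e.\ $\s$, all $s<0$ and all paths $u$,
\[
\dist\big(u(s),\Ac(\beta_s\s)\big)<\eta(\beta_s\s)\ \text{ and }\ I^\s_{s,0}(u)\le M-\delta'
\quad\Longrightarrow\quad\dist\big(u(0),K_M(\s)\big)<\delta .
\]
\item (Escaping energy.) For all $R,T>0$ there is $C_{R,T}:\Sigma\to[1,\infty)$ such that, for a.e.\ $\s$, all $u_0\in B_R$ and all $\varphi$,
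\[
\|\Phi^\varphi_{-T,0,\s}u_0-\Phi_{-T,0,\s}u_0\|^2\le C_{R,T}(\s)\cdot\frac12\int_{-T}^0\|\varphi(r)\|^2\,dr .
\]
\item (Weak exponential tightness.) For a.e.\ $\s$,
\[
\Lambda_R(\s):=\limsup_{\eps\to0}\eps\log\mu_\s^\eps(B_R^c)\longrightarrow-\infty\qquad\text{as }R\to\infty .
\]
\end{enumerate}
\end{assumption}

\begin{thm}[{\cite[Theorem 3.3]{LLSW}}]\label{t.ldp}
Let Assumption~\ref{a.ldp} hold. For a.e.\ $\s$ and all closed sets $\mathcal C\subset H$,
\[
\limsup_{\eps\to0}\eps\log\mu_\s^\eps(\mathcal C)\le-\inf_{\mathcal C}E_{\Ac(\s)} .
\]
If the attractor is a random point, $\Ac(\s)=\{a(\s)\}$, then also, for a.e.\ $\s$ and all open sets $\mathcal O\subset H$,
\[
\liminf_{\eps\to0}\eps\log\mu_\s^\eps(\mathcal O)\ge-\inf_{\mathcal O}E_{\Ac(\s)} .
\]
\end{thm}

Ergodicity enters only through one consequence of \eqref{e.birk}: a.e.\ orbit meets a given set of positive measure at arbitrarily negative times.

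\subsection{Upper bound}

Fix rational numbers $M>0$ and $\delta\in(0,1)$. We claim that, for a.e.\ $\s$,
\begin{equation}\label{e.up}
\limsup_{\eps\to0}\eps\log\mu_\s^\eps\big\{u:\dist\big(u,K_{M+\delta}(\s)\big)\ge2\delta\big\}\le-M .
\end{equation}
This suffices. Indeed, let $\mathcal C$ be closed and $M<M'<\inf_{\mathcal C}E_{\Ac(\s)}$. By (A3), $\mathcal C$ lies at a positive distance from $K_{M'}(\s)$. It is therefore contained in the set in \eqref{e.up} when $\delta$ is small. Now let $M$ increase to $\inf_{\mathcal C}E_{\Ac(\s)}$; if this infimum is zero there is nothing to prove.

\begin{proof}[Proof of \eqref{e.up}]
Let $\eta$ be given by (A4) for the parameters $(\delta,\delta,M+\delta)$.

{\it Step 1: Good blocks.} By (A6), (A1), (A5) and the invariance of $m$, we can choose $R$, then $T$, then $n\in\mathbb N$, so that each of the conditions
\begin{equation}\label{e.good}
\Lambda_R\circ\beta_{-T}<-M,\qquad \Delta_{R+1,T}<\eta/2,\qquad C_{R+1,T}\,M/n<\eta^2/4
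\end{equation}
holds on a set of measure greater than $2/3$. The set $\mathcal G$ on which all three hold, together with the inequality of (A5) for $(R+1,T)$, has positive measure. For a.e.\ $\s$ we can thus find times $t_1<\dots<t_n<0$, at least $T$ apart, with $\beta_{t_i}\s\in\mathcal G$. Put $s:=t_1-T$.

{\it Step 2: One use of the trajectory LDP.} Let $u^\eps$ solve \eqref{e.spde} on $[s,0]$, with $u^\eps(s)$ of law $\mu^\eps_{\beta_s\s}$ and independent of the subsequent noise. Then $u^\eps(r)$ has law $\mu^\eps_{\beta_r\s}$ for all $r\in[s,0]$. Let $\Omega_\eps$ be the event that
\begin{itemize}
\item $u^\eps(t_i-T)\in B_R$ for $i=1,\dots,n$, and
\item $\|u^\eps-\xi\|_\infty<\delta$ for some path $\xi$ with $I^\s_{s,0}(\xi)\le M$.
\end{itemize}
The first requirement includes $u^\eps(s)\in B_R$. Hence (A2) gives, for every $\delta'>0$ and all small $\eps$,
\[
\Pb(\Omega_\eps^c)\le\sum_{i=1}^n\mu^\eps_{\beta_{t_i-T}\s}(B_R^c)+e^{-(M-\delta')/\eps}.
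\]
By the first condition in \eqref{e.good}, $\limsup_{\eps\to0}\eps\log\Pb(\Omega_\eps^c)\le-M$.

{\it Step 3: The pigeonhole principle.} On $\Omega_\eps$, the path $\xi$ has action at most $M/n$ on one of the blocks $[t_i-T,t_i]$. It starts this block in $B_{R+1}$, since $\delta<1$. By (A5) and the last two conditions in \eqref{e.good},
\[
\dist\big(\xi(t_i),\Ac(\beta_{t_i}\s)\big)\le\big(C_{R+1,T}(\beta_{t_i}\s)M/n\big)^{1/2}+\Delta_{R+1,T}(\beta_{t_i}\s)<\eta(\beta_{t_i}\s).
\]
The action of $\xi$ on $[t_i,0]$ is at most $M$, so (A4) gives $\dist(\xi(0),K_{M+\delta}(\s))<\delta$. Thus $\dist(u^\eps(0),K_{M+\delta}(\s))<2\delta$ on $\Omega_\eps$. Since $u^\eps(0)$ has law $\mu_\s^\eps$, this proves \eqref{e.up}.
\end{proof}

\subsection{Lower bound}

Suppose now that $\Ac(\s)=\{a(\s)\}$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{t.ldp}]
By (A6), fix $R$ such that $\{\Lambda_R<0\}$ has positive measure. Take $\s$ whose orbit meets this set at arbitrarily negative times. Let $\mathcal O$ be open, let $u_*\in\mathcal O$ with $E_*:=E_{\Ac(\s)}(u_*)<\infty$, and let $\delta>0$ be so small that $\mathcal O$ contains the ball of radius $2\delta$ about $u_*$.

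By the definition of $E_*$, there are $s<0$ and a control $\varphi$ on $[s,0]$ such that
\[
\frac12\int_s^0\|\varphi\|^2<E_*+\delta,\qquad\|\Phi^\varphi_{s,0,\s}a(\beta_s\s)-u_*\|<\delta .
\]
Extend $\varphi$ by zero to earlier times. The map $\Phi^\varphi_{s,0,\s}$ is continuous, and by (A1) the sets $\Phi_{r,s,\s}B_R$ shrink to $a(\beta_s\s)$ as $r\to-\infty$. So for all sufficiently negative $r$,
\[
\|\Phi^\varphi_{r,0,\s}u_0-u_*\|<\delta\qquad\text{for every }u_0\in B_R .
\]
Fix such an $r$ with $\Lambda_R(\beta_r\s)<0$, so that $\mu^\eps_{\beta_r\s}(B_R)\to1$ as $\eps\to0$. Stationarity and the trajectory lower bound on $[r,0]$ give, for small $\eps$,
\[
\mu_\s^\eps(\mathcal O)\ge\mu^\eps_{\beta_r\s}(B_R)\,e^{-(E_*+2\delta)/\eps}.
\]
Hence $\liminf_{\eps\to0}\eps\log\mu_\s^\eps(\mathcal O)\ge-E_*-2\delta$. Let $\delta\to0$ and optimize over $u_*\in\mathcal O$.
\end{proof}

\end{document}
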